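# Wrapping Cycles in Čech and Delaunay Complexes: Arbitrary Point Sets and the Choice of Simplex Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Roll proved that, for points in general position and a particular order on the simplices, the lexicographically minimal cycles of a Delaunay complex are supported on the Wrap complex. We show that the Čech, Delaunay–Čech, Delaunay, and Wrap complexes all have the same lexicographically minimal cycles. This holds for every finite weighted point set, every coefficient group, and a large class of orders. We also settle their question about the order of Cohen-Steiner, Lieutier, and Vuillamy. In Delaunay complexes of generic unweighted points in $\mathbb R^d$, its minimal $k$-cycles are supported on the Wrap complex for $k=1$ and $k=d-1$. In all intermediate degrees this fails, and it fails for every order that is fixed independently of the point set.

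## 1 Introduction

There are two well-established ways to extract a shape from the Delaunay triangulation of a point cloud. Edelsbrunner's *Wrap complex* [8] follows the gradient of the Delaunay radius function. Cohen-Steiner, Lieutier, and Vuillamy [6, 7] instead order the simplices and select the *lexicographically minimal cycle* in a homology class. Bauer and Roll [4, Theorem A] connected the two constructions: every lexicographically minimal cycle of the Delaunay complex $\mathrm{Del}_r(X)$ is supported on $\mathrm{Wrap}_r(X)$.

Their theorem assumes general position and field coefficients. It also requires the simplices to be sorted by Delaunay radius, with ties resolved by an order on the vertices. The order of [6, 7] is of a different kind, since it sorts first by the radius of the smallest enclosing sphere. Bauer and Roll pose the problem of relating it to their theorem and to the collapses of Bauer and Edelsbrunner [2], which connect the complexes
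$$\mathrm{Wrap}_r(X)\subseteq \mathrm{Del}_r(X)\subseteq \mathrm{Del\check Cech}_r(X)\subseteq \mathrm{\check Cech}_r(X).$$

**Contributions.** We first remove the three hypotheses and extend the theorem to this whole sequence. Let $\rho(\sigma)$ and $\delta(\sigma)$ be the squared radii of the smallest enclosing sphere and the smallest empty circumsphere of $\sigma$, with $\delta(\sigma)=\infty$ if the latter does not exist. Call a total order on the $k$-simplices on $X$ *admissible* if
$$\rho(\sigma)\le\rho(\tau)\ \text{ and }\ \delta(\sigma)<\delta(\tau)\quad\text{imply}\quad\sigma<\tau .$$
Every order refining $\delta$ is admissible. This includes the order of [4], with the non-Delaunay simplices placed last. Every order that sorts by $\rho$ and then by $\delta$ is admissible as well. For degenerate point sets, the Wrap complex is given by Definition 5.

**Theorem A.** *Let $X\subset\mathbb R^d$ be any finite set of weighted points, and let $r\in\mathbb R$. For every admissible order and every abelian coefficient group, the complexes $\mathrm{\check Cech}_r(X)$, $\mathrm{Del\check Cech}_r(X)$, $\mathrm{Del}_r(X)$, and $\mathrm{Wrap}_r(X)$ have the same lexicographically minimal cycles. In particular, all these cycles are supported on $\mathrm{Wrap}_r(X)$.*

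This yields a counterpart of [4, Corollary B] for the Čech filtration.

**Corollary B.** *Filter the full simplex on $X$ by $\rho$, then by $\delta$, then by dimension, resolving the remaining ties arbitrarily. Over a field, let $(\sigma,\tau)$ be a persistence pair with $r=\rho(\sigma)<\rho(\tau)$. Then the column $R_\tau$ of the totally reduced filtration boundary matrix is supported on $\mathrm{Wrap}_r(X)$.*

We then turn to the order of [6, 7], which we call the *flag order* (Definition 10). It is defined for generic point sets. In the next two theorems the coefficients lie in an arbitrary field and $1\le k\le d-1$; there is no homology in higher degrees.

**Theorem C.** *Let $X\subset\mathbb R^d$ be generic, and assume one of the following:*

1. *$k=d-1$, and $K$ is $\mathrm{Del}_r(X)$ or $\mathrm{Del\check Cech}_r(X)$;*
2. *$k=1$, $X$ is unweighted, and $K$ is $\mathrm{Del}_r(X)$, $\mathrm{Del\check Cech}_r(X)$, or $\mathrm{\check Cech}_r(X)$.*

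*Then the lexicographically minimal $k$-cycles of $K$ for the flag order are exactly those of $\mathrm{Del}_r(X)$ for the order that sorts by $\delta$ and then by the flag order. In particular, they are supported on $\mathrm{Wrap}_r(X)$.*

For hypersurfaces in a Delaunay triangulation, the methods of [4] and [6] therefore differ only in how ties are resolved. This includes surface reconstruction in $\mathbb R^3$.

The list of cases in Theorem C is complete. Call an order *intrinsic* if it is obtained by restricting one total order on all $(k+1)$-element sets of (weighted) points in $\mathbb R^d$. The flag order is intrinsic, as are orders by volume, diameter, or circumradius.

**Theorem D.** *Let $\mathcal K$ be one of $\mathrm{Del}$, $\mathrm{Del\check Cech}$, $\mathrm{\check Cech}$. There is an intrinsic order for which the lexicographically minimal $k$-cycles of $\mathcal K_r(X)$ are supported on $\mathrm{Wrap}_r(X)$, for all generic $X\subset\mathbb R^d$ and all $r$, exactly in the following degrees. In these degrees the flag order has this property.*

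| | $\mathrm{Del}$, $\mathrm{Del\check Cech}$ | $\mathrm{\check Cech}$ |
|---|---|---|
| unweighted points | $k\in\{1,d-1\}$ | $k=1$ |
| weighted points | $k=d-1$ | none |

The proof in [4] uses apparent pairs and algebraic gradient flows. In degenerate position the radius functions need not have discrete gradients, so we work with the homology of their level sets, as in Mrozek's theory of multivector fields [9]. The joint study of $\rho$ and $\delta$ goes back to [2], where general position makes the level sets intervals. For unweighted points, our critical spheres correspond to the topological critical points of the distance function determined by Arnal [1]. The second case of Theorem C is the elementary one: the minimal cycles consist of Gabriel edges, as is also observed for exhaustive reduction of Čech filtrations in [5, Section 4].

## 2 Preliminaries

### 2.1 Spheres and geometric complexes

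Let $X\subset\mathbb R^d$ be finite, with a weight $\omega_x\in\mathbb R$ for each $x\in X$. It is *unweighted* if all weights vanish. A *simplex* is a nonempty subset of $X$.

A *sphere* $S$ has a center $o_S$ and a squared radius $|S|\in\mathbb R$, which we call its *size*. We use sizes as scale parameters throughout; for unweighted points this only reparametrizes the filtrations. Put
$$\pi_S(y)=\|y-o_S\|^2-|S|\quad(y\in\mathbb R^d),\qquad S(x)=\pi_S(x)-\omega_x\quad(x\in X).$$
The point $x$ lies *inside*, *on*, or *outside* $S$ if $S(x)$ is negative, zero, or positive. Let $\operatorname{On}S$ be the set of points of $X$ on $S$. The sphere is *empty* if no point of $X$ lies inside. It *encloses* $\sigma$ if no vertex of $\sigma$ lies outside, and it is a *circumsphere* of $\sigma$ if $\sigma\subseteq\operatorname{On}S$.

Identifying $S$ with $\pi_S$, the spheres form an affine space. The value $S(x)$ is affine in $S$, the difference of two spheres is an affine function on $\mathbb R^d$, and
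$$|(1-\lambda)S+\lambda T|=(1-\lambda)|S|+\lambda|T|-\lambda(1-\lambda)\|o_S-o_T\|^2. \tag{1}$$
Hence the smallest enclosing sphere $E(\sigma)$ and the smallest empty circumsphere $D(\sigma)$ are unique. If $\sigma$ has no empty circumsphere, let $D(\sigma)$ be a fixed formal symbol of size $\infty$. The functions $\rho=|E|$ and $\delta=|D|$ are monotonic, and $\rho\le\delta$. By uniqueness, for $\sigma\subseteq\tau$,
$$\rho(\sigma)=\rho(\tau)\Rightarrow E(\sigma)=E(\tau),\qquad \delta(\sigma)=\delta(\tau)\Rightarrow D(\sigma)=D(\tau). \tag{2}$$

We use the Karush–Kuhn–Tucker conditions in the following form [2, Section 4], which does not require general position.

**Lemma 1.** *(a) A sphere $S$ enclosing $\sigma$ equals $E(\sigma)$ if and only if $o_S\in\operatorname{conv}(\sigma\cap\operatorname{On}S)$.*

*(b) An empty circumsphere $S$ of $\sigma$ equals $D(\sigma)$ if and only if $o_S$ is an affine combination of $\operatorname{On}S$ with nonpositive coefficients at the points not in $\sigma$.*

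For $r\in\mathbb R$ and $r\le s\le\infty$, let
$$K_{r,s}=\{\sigma\mid\rho(\sigma)\le r,\ \delta(\sigma)\le s\}.$$
This is $\mathrm{Del}_r(X)$ for $s=r$, it is $\mathrm{Del\check Cech}_r(X)$ for large finite $s$, and it is $\mathrm{\check Cech}_r(X)$ for $s=\infty$. The complex $\mathrm{Del}(X)=\{\sigma\mid\delta(\sigma)<\infty\}$ is the nerve of the (weighted) Voronoi cells. In degenerate position it need not be a triangulation; triangulations are treated in Appendix B.

As in [2], $X$ is in *general position* if every simplex with at most $d+1$ vertices is affinely independent and has no further point of $X$ on its smallest circumsphere.

### 2.2 Lexicographic optimality

Fix a total order on the $k$-simplices. For distinct sets $A,A'$ of $k$-simplices, write $A\prec A'$ if the greatest element of their symmetric difference lies in $A'$. The *pivot* of a nonzero chain is the greatest simplex in its support.

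**Definition 2.** A $k$-chain $c$ of a complex $K$ is *lexicographically minimal*, or just *minimal*, if no $(k+1)$-chain $e$ of $K$ satisfies $\operatorname{supp}(c-\partial e)\prec\operatorname{supp}c$.

Every homology class contains a minimal cycle, since there are finitely many supports. Over a field there is a standard criterion [4, 6].

**Lemma 3.** *Over a field, a cycle $z$ is minimal in $K$ if and only if its support contains no pivot of a nonzero boundary in $K$. Each homology class contains exactly one minimal cycle.*

*Proof.* If $\operatorname{supp}z$ contains the pivot of a boundary $\beta$, then cancelling it with a multiple of $\beta$ decreases the support. If it does not, then $\operatorname{supp}z\prec\operatorname{supp}(z-\beta)$. For uniqueness, note that the difference of two distinct homologous cycles is a boundary whose pivot lies in the support of one of them. ∎

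### 2.3 Acyclic sets of simplices

A set $A$ of simplices is *locally closed* if $\sigma\subseteq\psi\subseteq\tau$ and $\sigma,\tau\in A$ imply $\psi\in A$. Such a set spans a chain complex whose boundary map $\partial_A$ omits the facets not in $A$. We call $A$ *acyclic* if this complex has zero integral homology. Its homology then vanishes for every coefficient group. The empty set is acyclic.

**Lemma 4.** *Let $A$ be locally closed.*

*(a) Suppose that $A'\subseteq A$ contains all faces in $A$ of its members. If two of $A'$, $A$, $A\setminus A'$ are acyclic, then so is the third.*

*(b) Suppose that $A$ is partitioned into a list of acyclic sets, and that the faces in $A$ of any simplex lie in the same part or an earlier one. Then $A$ is acyclic.*

The first statement follows from the long exact homology sequence, and the second by induction.

## 3 Clusters and the Wrap complex

We now define the Wrap complex of an arbitrary point set and show that its complement decomposes into acyclic pieces.

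**Definition 5.** The nonempty fibers of $D$ are called *clusters*, and the *size* of a cluster is the value of $\delta$ on it. A sphere $S$ is *critical* if it is empty and $o_S$ lies in the relative interior of $\operatorname{conv}\operatorname{On}S$. Its cluster $D^{-1}(S)$ is then also called critical. A simplicial complex is *saturated* if it is a union of clusters. The *Wrap complex* $\mathrm{Wrap}_r(X)$ is the smallest saturated complex containing all critical clusters of size at most $r$.

The non-Delaunay simplices, if there are any, form one noncritical cluster. Since $\mathrm{Del}_r(X)$ is saturated, it contains $\mathrm{Wrap}_r(X)$.

In general position, the clusters of finite size are the intervals of the Delaunay gradient [2]. The critical clusters are then the singletons $\{\sigma\}$ with $E(\sigma)$ empty, or equivalently with $\rho(\sigma)=\delta(\sigma)$. These $\sigma$ are the *critical simplices*. Thus Definition 5 agrees with [2, 4] in that case.

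The following lemma is the geometric core of Theorem A.

**Lemma 6.** *For every noncritical sphere $S$ and every $b\in\mathbb R\cup\{\infty\}$, the set*
$$F(S,b)=\{\sigma\mid E(\sigma)=S,\ \delta(\sigma)\le b\}$$
*is acyclic.*

*Proof.* We may assume that $F=F(S,b)$ is nonempty, so that $|S|\le b$. Let $I$ be the set of points of $X$ inside $S$.

Suppose first that $I=\emptyset$. By Lemma 1, $F$ consists of the $\sigma\subseteq\operatorname{On}S$ with $o_S\in\operatorname{conv}\sigma$. As $S$ is not critical, $o_S$ lies in a proper face of $\operatorname{conv}\operatorname{On}S$. Choose $x\in\operatorname{On}S$ not in this face. Adding or removing $x$ does not affect membership in $F$. So $F$ is partitioned into pairs $\{\psi,\psi\cup\{x\}\}$, and Lemma 4(b) applies when they are listed by dimension.

Now suppose that $I\ne\emptyset$. Partition $F$ according to $\theta=\sigma\cap\operatorname{On}S$, listing the parts by the cardinality of $\theta$. It suffices to show that each nonempty part is acyclic. By Lemma 1, such a part consists of $\theta$ and the simplices $\theta\cup\alpha$ with $\alpha$ in the complex
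$$N=\{\emptyset\ne\alpha\subseteq I\mid\delta(\theta\cup\alpha)\le b\}.$$
Its chain complex is a shift of the augmented chain complex of $N$. We show that $N$ is contractible.

For $b=\infty$, the complex $N$ is the full simplex on $I$. For $b<\infty$, let $\Gamma$ be the set of empty circumspheres of $\theta$ of size at most $b$. It is nonempty and compact, and it is convex by (1). The complex $N$ is the nerve of the compact convex sets
$$\Gamma_x=\{T\in\Gamma\mid T(x)=0\},\qquad x\in I.$$
By the nerve theorem (see [3]), $N$ is homotopy equivalent to their union. For $T\in\Gamma$ put
$$\lambda=\min_{x\in I}\frac{T(x)}{T(x)-S(x)}\in[0,1),\qquad T'=(1-\lambda)T+\lambda S.$$
The sphere $T'$ passes through $\theta$ and has size at most $b$. For $x\notin I$ we have $T'(x)\ge0$, since $S(x),T(x)\ge 0$. For $x\in I$ we have $T'(x)\ge0$ by the choice of $\lambda$, with equality for at least one $x$. Thus $T'\in\bigcup_x\Gamma_x$. The map $T\mapsto T'$ is continuous and fixes $\bigcup_x\Gamma_x$ pointwise. This union is therefore a retract of the convex set $\Gamma$, and hence contractible. ∎

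For a cluster $B$ and $a\in\mathbb R$, let $B_{\le a}=\{\sigma\in B\mid\rho(\sigma)\le a\}$.

**Proposition 7.** *The set $B_{\le a}$ is acyclic, unless $B$ is a critical cluster of size at most $a$.*

*Proof.* Partition $B_{\le a}$ into the nonempty sets $B\cap E^{-1}(S)$, listed by the size $|S|\le a$. By (2) and Lemma 4(b), it suffices to show that each of them is acyclic. None of these spheres $S$ is critical: otherwise $E(\sigma)=S$ would imply $D(\sigma)=S$, and $B$ would be critical of size at most $a$.

Let $b$ be the size of $B$, and choose a real $b'<b$ such that $\delta$ takes no value in $(b',b)$. By Lemmas 6 and 4(a), the set $F(S,b)\setminus F(S,b')$ is acyclic. By (2), there are no face relations between different clusters of size $b$. So the chain complex of $B\cap E^{-1}(S)$ is a direct summand of the chain complex of this set. ∎

**Corollary 8.** *The inclusion $\mathrm{Wrap}_r(X)\subseteq K_{r,s}$ induces an isomorphism in homology for every coefficient group.*

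*Proof.* The complement is the union of the sets $B_{\le r}$, where $B$ ranges over the clusters of size at most $s$ not contained in $\mathrm{Wrap}_r(X)$. List them by size and apply Proposition 7 and Lemma 4(b). ∎

## 4 Minimal cycles for admissible orders

We prove a sharper support statement, which also applies to chains with boundary.

**Theorem 9.** *Let $c$ be a minimal $k$-chain of $K_{r,s}$ for an admissible order, with coefficients in any abelian group. Let $L$ be a saturated complex that contains $\operatorname{supp}\partial c$ and every critical cluster of size at most $r$ meeting $\operatorname{supp}c$. Then $c$ is supported on $L$.*

*Proof.* Suppose not. Among the clusters that meet $\operatorname{supp}c$ and are disjoint from $L$, choose $B$ of greatest size $b$. Let $c_B$ be the restriction of $c$ to $B$.

We claim that $\partial_Bc_B=0$. Let $\psi\in B$ be a $(k-1)$-simplex. A cofacet $\sigma\in\operatorname{supp}c$ of $\psi$ does not lie in $L$, because $\psi$ does not. Hence $\delta(\sigma)\le b=\delta(\psi)$, and $\sigma\in B$ by (2). So $\psi$ has the same coefficient in $\partial_Bc_B$ as in $\partial c$, namely zero.

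Let $\tau$ maximize $\rho$ on $\operatorname{supp}c_B$, and put $a=\rho(\tau)\le r$. By the hypothesis on $L$ and Proposition 7, the set $B_{\le a}$ is acyclic. Thus $c_B=\partial_Be$ for a chain $e$ on $B_{\le a}\subseteq K_{r,s}$.

Every simplex in the support of $\partial e-c_B$ is a facet of a member of $B_{\le a}$ and lies outside $B$. It therefore has $\rho\le\rho(\tau)$ and $\delta<\delta(\tau)$, so it precedes $\tau$. Passing from $c$ to $c-\partial e$ thus removes $\tau$ from the support and adds only simplices preceding $\tau$. This contradicts minimality. ∎

*Proof of Theorem A.* Apply Theorem 9 with $L=\mathrm{Wrap}_r(X)$. A minimal cycle of $K_{r,s}$ is supported on $L$, and so is also minimal in $L$.

Conversely, let $z$ be a minimal cycle of $L$, and let $z'$ be a minimal cycle of its class in $K_{r,s}$. Then $z'$ is supported on $L$, and it is homologous to $z$ in $L$ by Corollary 8. Hence $\operatorname{supp}z\preceq\operatorname{supp}z'$, and $z$ is minimal in $K_{r,s}$. ∎

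*Proof of Corollary B.* The column $R_\tau$ is a cycle with pivot $\sigma$, so it lies in $\mathrm{\check Cech}_r(X)$. All simplices of this complex precede $\tau$. The pivot of any boundary in it is therefore the pivot of a column before $R_\tau$. Being totally reduced means that $R_\tau$ contains no such pivot. So $R_\tau$ is minimal in $\mathrm{\check Cech}_r(X)$ by Lemma 3, and Theorem A applies. ∎

## 5 Relating the flag order and the Delaunay radius

From now on the coefficients lie in a field. For an affinely independent simplex $\sigma$, let $\mu(\sigma)$ be the size of its smallest circumsphere, which is the circumsphere centered in its affine hull. We call $X$ *generic* if it is in general position and $\mu(\sigma)\ne\mu(\sigma')$ for distinct simplices of dimension at most $d$ that are not both vertices. An arbitrarily small motion of the points makes any set generic.

We use the order of [6, 7] in the following form.

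**Definition 10.** Let $X$ be generic and $1\le\dim\sigma\le d$. The *flag* $\Theta_0\subset\dots\subset\Theta_n=\sigma$ of $\sigma$ begins with $\Theta_0=\sigma\cap\operatorname{On}E(\sigma)$. The face $\Theta_i$ arises from $\Theta_{i-1}$ by adding the vertex of $\sigma$ that makes $\mu(\Theta_i)$ smallest. Put $\mu_i=\mu(\Theta_i)$, so that $\mu_0=\rho(\sigma)$. The *flag order* compares simplices of equal dimension lexicographically by the sequences $(\mu_0,-\mu_1,\dots,-\mu_n)$.

Unweighted triangles are thus sorted by increasing enclosing radius and then by decreasing circumradius. The link to the Delaunay gradient is the following property of top-dimensional simplices.

**Lemma 11.** *Let $d\ge2$, and let $\tau\in\mathrm{Del}(X)$ be a noncritical $d$-simplex. Then the greatest facet of $\tau$ in the flag order lies in the cluster of $\tau$.*

*Proof.* Let $\Theta_0\subset\dots\subset\Theta_n$ be the flag of $\tau$, with $\Theta_i=\Theta_{i-1}\cup\{x_i\}$. Let $S_i$ be the smallest circumsphere of $\Theta_i$. Then $S_0=E(\tau)$, and $S_n=D(\tau)$ because $\tau$ has only one circumsphere. Since $\tau$ is not critical, $n\ge1$. By genericity, $\mu_0<\dots<\mu_n$.

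We first show that $\phi=\Theta_{n-1}$ is the greatest facet. Its flag is $\Theta_0\subset\dots\subset\Theta_{n-1}$. A facet omitting a vertex of $\Theta_0$ has a smaller value of $\rho$, by Lemma 1, (2), and general position. For $1\le i<n$, the flag of $\tau\setminus\{x_i\}$ begins with $\Theta_0,\dots,\Theta_{i-1}$. Its next value of $\mu$ exceeds $\mu_i$, since the minimizer $x_i$ is missing. So all other facets precede $\phi$.

Next we show by induction that all points of $\tau\setminus\Theta_i$ lie inside $S_i$. This is clear for $i=0$. Suppose that some $y\in\tau\setminus\Theta_{i+1}$ lies inside $S_i$ but not inside $S_{i+1}$. Then a convex combination of $S_i$ and $S_{i+1}$ passes through $\Theta_i\cup\{y\}$. By (1), $\mu(\Theta_i\cup\{y\})\le\mu_{i+1}$, although $x_{i+1}$ is the unique minimizer. This contradiction completes the induction.

The affine function $\ell=\pi_{S_{n-1}}-\pi_{S_n}$ therefore vanishes on $\phi$ and is negative at $x_n$. Moreover,
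$$\ell(o_{S_n})\ge\mu_n-\mu_{n-1}>0.$$
So $x_n$ has a negative coefficient when $o_{S_n}$ is written as an affine combination of $\tau$. Lemma 1(b) gives $D(\phi)=S_n=D(\tau)$. ∎

Write $<$ for the flag order, and $<'$ for the order that sorts by $\delta$ and then by $<$. Since $<'$ is admissible, Theorem C follows from Theorem A and the next statement.

**Theorem 12.** *Let $X$ be generic. Assume that $k=d-1\ge1$ and $s<\infty$, or that $k=1$ and $X$ is unweighted. Then $<$ and $<'$ have the same minimal $k$-cycles in $K=K_{r,s}$.*

*Proof.* By uniqueness, it suffices to show that a $<$-minimal cycle $z$ is $<'$-minimal. Otherwise, by Lemma 3, some $\sigma\in\operatorname{supp}z$ is the $<'$-pivot of a boundary $\beta$ in $K$. We show that $\sigma$ is also the $<$-pivot of a boundary in $K$, which is a contradiction.

*Case 1: $\sigma$ is critical.* Any other $\psi\in\operatorname{supp}\beta$ satisfies
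$$\rho(\psi)\le\delta(\psi)\le\delta(\sigma)=\rho(\sigma).$$
If $\rho(\psi)<\rho(\sigma)$, then $\psi<\sigma$. Otherwise $\delta(\psi)=\delta(\sigma)$, and $\psi<'\sigma$ again gives $\psi<\sigma$. So $\sigma$ is the $<$-pivot of $\beta$.

*Case 2: $\sigma$ is not critical, $k=d-1$, and $s<\infty$.* Let $B$ be the cluster of $\sigma$. As $\sigma$ maximizes $\delta$ on $\operatorname{supp}\beta$, the restriction $\beta_B$ satisfies $\partial_B\beta_B=0$ by (2). By Proposition 7, $\beta_B=\partial_Be$ for a $d$-chain $e$ on $B_{\le r}\subseteq K$.

All simplices of $B$ lie on one sphere, which passes through at most $d+1$ points of $X$. Hence $e$ is a nonzero multiple of one noncritical $d$-simplex $\tau$, and $\operatorname{supp}\beta_B$ consists of all facets of $\tau$ in $B$. By Lemma 11, these include the $<$-greatest facet of $\tau$. The two orders agree on $B$, so this facet is $\sigma$. Thus $\sigma$ is the $<$-pivot of $\partial\tau$.

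*Case 3: $\sigma$ is not critical, $k=1$, and $X$ is unweighted.* The sphere $S=E(\sigma)$ has the edge $\sigma$ as a diameter and is not empty. By general position, all members of $F(S,s)$ contain $\sigma$. This set contains $\sigma$ and is acyclic by Lemma 6, so it contains a triangle $\tau$. Then $\tau\in K$, and the other two edges of $\tau$ are shorter than $\sigma$. So $\sigma$ is the $<$-pivot of $\partial\tau$. ∎

## 6 Obstructions for intrinsic orders

It remains to prove the negative part of Theorem D. We use five $k$-simplices with a common facet. Whichever of them comes first in the order, a suitable point set forces it into a minimal cycle while keeping it out of the Wrap complex.

Fix $1\le k\le d-1$. Let $i$ range over $\{-2,\dots,2\}$, and put
$$Q_0=\{-2,2\},\qquad Q_{\pm1}=\{0\},\qquad Q_{\pm2}=\{\pm1\}.$$
Our configuration $Z$ consists of a set $\Theta$ of $k$ points, a point $w$, five points $y_i$, and six points $w_{ij}$ with $j\in Q_i$. Define
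$$\sigma=\Theta\cup\{w\},\qquad\sigma_i=\Theta\cup\{y_i\},\qquad\tau_{ij}=\Theta\cup\{y_i,y_j\},$$
$$X_i=\sigma\cup\{y_i\}\cup\{y_j\mid j\in Q_i\},\qquad X_{ij}=\tau_{ij}\cup\{w_{ij}\},$$
and let $r_0=\rho(\Theta)$ and $r=\rho(\sigma)$. Let $J_{ij}$ consist of the simplices on $X_{ij}$ that contain neither $\Theta$ nor $\{y_i,y_j,w_{ij}\}$. This is the join of the boundaries of these two simplices, and so it is a triangulated $k$-sphere.

The following lemma is proved in Appendix A.

**Lemma 13.** *There is a generic configuration $Z\subset\mathbb R^d$, unweighted if $k\ge2$, with the following properties for all $i$ and all $j\in Q_i$.*

- *(a) The point $y_i$ lies inside $E(\Theta)$ and outside $E(\sigma)$. All vertices of $\sigma$ lie on $E(\sigma)$, and $r_0<r$.*
- *(b) The simplices of $J_{ij}$, and the simplices on $X_i$ not containing $\Theta$, have $\rho<r_0$.*
- *(c) The simplices $\Theta\cup\{w_{ij}\}$ and $\{y_i,y_j,w_{ij}\}$ have $\rho>r$.*
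- *(d) We have $\delta(\tau_{ij})<r$ with respect to $X_{ij}$. If $k\le d-2$, this also holds with respect to $X_i$.*
- *(e) With respect to $X_i$, we have $\delta(\sigma\setminus\{a\})<r_0$ for all $a\in\Theta$.*
- *(f) With respect to $X_i$, we have $\delta(\Theta)<\delta(\sigma_i)$.*

Theorem D follows from Theorem C and the next statement.

**Theorem 14.** *Let $\mathcal K=\mathrm{\check Cech}$, or let $k\le d-2$ and $\mathcal K\in\{\mathrm{Del},\mathrm{Del\check Cech}\}$. For every total order on the $k$-simplices on $Z$, there is a subset $X\subseteq Z$ of at most $k+4$ points such that some minimal $k$-cycle of $\mathcal K_r(X)$ is not supported on $\mathrm{Wrap}_r(X)$.*

*Proof.* Assume that none of the sets $X_{ij}$ is such a subset. We show that one of the $X_i$ is.

*Step 1: The greatest facet of $\tau_{ij}$ is $\sigma_i$ or $\sigma_j$.* Let $X=X_{ij}$, and let $r'<r_0$ be the maximum of $\rho$ on $J_{ij}$. By (b) and (c), $\mathrm{\check Cech}_{r'}(X)=J_{ij}$, and every other simplex of $\mathrm{\check Cech}_r(X)$ lies between $\Theta$ and $\tau_{ij}$. By (a), such a simplex has smallest enclosing sphere $E(\Theta)$, which is not empty, so it is not critical. Hence
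$$\mathrm{Wrap}_r(X)=\mathrm{Wrap}_{r'}(X)\subseteq J_{ij}.$$
Corollary 8, applied at both scales, gives $H_k(\mathcal K_r(X))\cong H_k(J_{ij})\ne0$.

By assumption, the minimal cycle of a nonzero class is supported on the $k$-sphere $J_{ij}$. Its support therefore contains every $k$-simplex of $J_{ij}$, including all facets of $\tau_{ij}$ other than $\sigma_i$ and $\sigma_j$. By (d), $\tau_{ij}\in\mathcal K_r(X)$. Lemma 3 shows that none of these facets is the pivot of $\partial\tau_{ij}$.

*Step 2: A minimal cycle containing $\sigma_i$.* Choose $i$ such that $\sigma_i$ is the least of $\sigma_{-2},\dots,\sigma_2$, and let $X=X_i$. By (a) and (b), $\partial(\sigma\cup\{y_i\})$ is a cycle of $\mathrm{\check Cech}_r(X)$. By Corollary 8, it determines a class of $\mathcal K_r(X)$. Let $z$ be the minimal cycle of this class.

By (a) and (2), $\sigma$ has no proper coface in $\mathrm{\check Cech}_r(X)$. Its coefficient is thus constant on homology classes, so $\sigma\in\operatorname{supp}z$. Since $\partial z=0$, the support contains a second cofacet of $\Theta$. This is $\sigma_i$ or some $\sigma_j$ with $j\in Q_i$.

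For $j\in Q_i$ we have $\tau_{ij}\in\mathcal K_r(X)$, by (a) in the Čech case and by (d) otherwise. By Step 1 and the choice of $i$, the pivot of $\partial\tau_{ij}$ is $\sigma_j$. So $\sigma_j\notin\operatorname{supp}z$, and consequently $\sigma_i\in\operatorname{supp}z$.

*Step 3: The simplex $\sigma_i$ is not in $\mathrm{Wrap}_r(X)$.* By (a), $\sigma$ is critical. Let $b=\delta(\Theta)$, so that $r_0\le b\le r$. By (e), $L=\mathrm{Del}_b(X)\cup\{\sigma\}$ is a saturated complex.

Consider a critical simplex with $\rho\le r$. If it does not contain $\Theta$, then it has $\delta=\rho<r_0$ by (b). If it contains $\Theta$, then it also contains $w$, because $E(\Theta)$ is not empty, and so it equals $\sigma$. In both cases it lies in $L$. Hence $\mathrm{Wrap}_r(X)\subseteq L$. By (f), $\sigma_i\notin L$. ∎

## A Construction of the configuration

In this appendix we prove Lemma 13. We place all points near the unit sphere $U$, verify (a)–(f), and then perturb.

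**Auxiliary vectors.** Let $m=d-k+1\ge2$, and write $\mathbb R^d=\mathbb R^{k-1}\oplus\mathbb R^m$. In $\mathbb R^m$ take
$$p_0=(0,16,1),\quad p_{\pm1}=(\pm6,17,0),\quad p_{\pm2}=(\pm12,15,0),\quad u=(1,1,0)/\sqrt2,$$
dropping the last coordinate if $m=2$ and appending zeros if $m>3$. Any two of the $p_i$ are linearly independent, and $\langle u,p_i\rangle>1$. The vector $(10,-9,0)$ has positive inner product with $u$ and with every $-p_i$.

The vectors
$$v_0=\frac{p_{-2}+p_2}{450},\qquad v_{\pm1}=\frac{p_0}{\|p_0\|^2},\qquad v_{\pm2}=\frac{p_{\pm1}}{325}$$
satisfy
$$\langle v_i,p_j\rangle=1\quad(j\in Q_i),\qquad\langle v_i,p_i\rangle>1. \tag{3}$$
Indeed, the latter products are $16/15$, at least $272/257$, and $327/325$, respectively.

For $j\in Q_i$, choose $v_{ij}$ with $\langle v_{ij},p_i\rangle=\langle v_{ij},p_j\rangle=1$. If $m\ge3$, then $p_{-2},p_0,p_2$ are linearly independent, and we also require $\langle v_{0j},p_{-j}\rangle>1$. Fix $\kappa>1$ larger than all $\|v_i\|$ and $\|v_{ij}\|$.

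**The points.** For $k\ge2$, let $\Theta\subset\mathbb R^{k-1}$ be the vertices of a regular simplex of circumradius $1$ centered at the origin. For $k=1$, let $\Theta$ be the origin, with weight $-1$. All other weights are zero. In both cases $\Theta$ lies on $U$ and $E(\Theta)=U$.

For small $\varepsilon\ge0$, let $y_i=-t_ip_i$ and $w=tu$, where $t_i,t>0$ solve
$$t_i^2\|p_i\|^2=1-2\varepsilon t_i,\qquad t^2=1+2\varepsilon\kappa t.$$
For $\varepsilon=0$ these points are $u_i=-p_i/\|p_i\|$ and $u$. For small $\eta\ge0$, let $w_{ij}=(1+\eta)u_{ij}$, where $u_{ij}$ is the unit vector opposite to $u_i+u_j$.

For $v\in\mathbb R^m$, let $U_v$ be the sphere with center $\varepsilon v$ and size $1+\varepsilon^2\|v\|^2$. It passes through $\Theta$, and
$$U_v(y_i)=2\varepsilon t_i\bigl(\langle v,p_i\rangle-1\bigr),\qquad U_v(w)=2\varepsilon t\bigl(\kappa-\langle v,u\rangle\bigr). \tag{4}$$

**Verification.** We choose first $\eta>0$, then $\varepsilon>0$, and finally a generic perturbation, each sufficiently small. Smallest enclosing spheres depend continuously on the points. So do the smallest circumsphere of an affinely independent set and the affine coordinates of its center. Any other circumsphere of such a set can be moved continuously with it. The strict inequalities below therefore persist under the later choices.

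(a) Since $t>\varepsilon\kappa>0$, the center of $U_{\kappa u}$ lies in the relative interior of $\operatorname{conv}\sigma$. By (4) and Lemma 1, this sphere is both the smallest circumsphere and the smallest enclosing sphere of $\sigma$. Thus $r=1+\varepsilon^2\kappa^2>1=r_0$. By (4), each $y_i$ lies inside $U$ and outside $U_{\kappa u}$.

(b) For $\varepsilon=\eta=0$ all points lie on $U$. By Lemma 1, a simplex then has $\rho<1$ unless its convex hull contains the origin. Consider a vanishing convex combination of one of the simplices in (b). Its coefficients on $\Theta$ are zero, since proper subsets of $\Theta$ are linearly independent and the other points lie in $\mathbb R^m$. The other vertices are either among $u,u_{-2},\dots,u_2$, which lie in an open half-space bounded by a hyperplane through the origin, or at most two of $u_i,u_j,u_{ij}$, which are linearly independent. So no such combination exists.

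(c) Let $\varepsilon=0<\eta$. The point $w_{ij}$ lies outside $E(\Theta)$, so $\rho(\Theta\cup\{w_{ij}\})>1$. The origin is a convex combination $\sum\lambda_xx$ of $u_i,u_j,w_{ij}$ with positive coefficients. For any center $o$,
$$\sum\lambda_x\|x-o\|^2=\sum\lambda_x\|x\|^2+\|o\|^2>1,$$
so this triangle also has $\rho>1$. The claim follows because $r\to1$ as $\varepsilon\to0$.

(d) The sphere $U_{v_{ij}}$ passes through the affinely independent set $\tau_{ij}$ and has size less than $r$. For small $\varepsilon$, the point $w_{ij}$ lies outside it. If $k\le d-2$, then $m\ge3$, and all points of $X_i\setminus\tau_{ij}$ lie outside it by (4).

(e) Let $\varepsilon=0$, and consider the affine function
$$g(x)=1+(k-1)\langle a,x\rangle-\langle u,x\rangle.$$
It vanishes on $\sigma\setminus\{a\}$ and is positive at $a$ and at every $u_j$. For $\lambda>0$, the sphere $\pi_U+\lambda g$ therefore passes through $\sigma\setminus\{a\}$ and has all other points of $X_i$ outside. Its size is $1-\lambda+\lambda^2\|\nabla g\|^2/4$, which is less than $1$ for small $\lambda$.

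(f) By (3) and (4), $U_{v_i}$ passes through the affinely independent set $\Theta\cup\{y_j\mid j\in Q_i\}$ and has $y_i$ and $w$ outside. The vector $v_i$ is a positive combination of the $p_j$ with $j\in Q_i$, and the origin lies in the affine hull of $\Theta$. So the center of $U_{v_i}$ is an affine combination of this set with strictly negative coefficients at the $y_j$. By Lemma 1(b), the smallest circumsphere of this set is $D(\Theta)$. As $y_i$ lies outside it, (2) gives $\delta(\sigma_i)>\delta(\Theta)$. ∎

## B Triangulations of degenerate Delaunay mosaics

For degenerate input, computations usually replace $\mathrm{Del}(X)$ by a *Delaunay triangulation*. By this we mean a subcomplex $\mathcal T\subseteq\mathrm{Del}(X)$ such that, for every empty sphere $T$, the simplices of $\mathcal T$ contained in $\operatorname{On}T$ triangulate $\operatorname{conv}\operatorname{On}T$.

**Proposition 15.** *Theorem A remains true when all four complexes are intersected with any Delaunay triangulation $\mathcal T$.*

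*Proof.* It suffices to prove Lemma 6 for $F(S,b)\cap\mathcal T$, since the subsequent arguments then apply within $\mathcal T$. We keep the notation of that proof and assume that this set is nonempty.

If $I=\emptyset$, the set is the open star of $o_S$ in a triangulation of $\operatorname{conv}\operatorname{On}S$. Its homology is the local homology of a polytope at a point of its relative boundary, which vanishes.

If $I\ne\emptyset$, we may take $b$ finite and $\theta\in\mathcal T$. We must show that $N'=\{\alpha\in N\mid\theta\cup\alpha\in\mathcal T\}$ has the homology of a point. The sets $P=\operatorname{On}T$ with $T\in\Gamma$ form a finite family. It is closed under intersection, as one sees by taking midpoints of spheres. The contractible complex $N$ is covered by the full simplices $N_P$ on $P\cap I$. By Mayer–Vietoris and induction, it suffices to show that $N'\cap N_P$ is contractible whenever $P\cap I\ne\emptyset$.

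The affine function $\ell=\pi_S-\pi_T$ vanishes on $\theta$, and on $P$ it is negative exactly at $P\cap I$. Let $\Lambda$ be the link of $\theta$ in the triangulation of $\operatorname{conv}P$. Then $N'\cap N_P$ is the subcomplex of $\Lambda$ induced by the vertices with $\ell<0$. It is a deformation retract of the part of $\Lambda$ where $\ell<0$.

Modulo the affine hull of $\theta$, the cones over the simplices of $\Lambda$ subdivide the convex cone spanned by $P$. The part of $\Lambda$ where $\ell<0$ is thus homeomorphic to the section $\ell=-1$ of this cone. This section is nonempty and convex, and hence contractible. ∎
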